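\documentclass[12pt]{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\calC}{{\mathcal C}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\calS}{{\mathcal S}}
\newcommand{\Bn}{B_{\rm null}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Res}{\operatorname{Res}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{The limit of the Scorza correspondence via residues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This note gives a short proof of a theorem of Grushevsky and Salvati Manni: when an even spin curve of genus 3 specializes to a hyperelliptic curve with its vanishing theta-null, the Scorza correspondence specializes to the graph of the hyperelliptic involution plus twice the diagonal. The proof rests on Riemann-Roch and the residue theorem on the curve.
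\end{abstract}
\maketitle

\section{Introduction}
Let $\calS_g^+$ denote the moduli space of pairs $(C,\eta)$, where $C$ is a smooth complex projective curve of genus $g$ and $\eta$ is an even theta characteristic on $C$. If $\eta$ has no sections, then for each $x\in C$ the linear system $|\eta+x|$ consists of a single divisor $D_x$. As $x$ varies, these divisors sweep out the {\it Scorza correspondence}
$$
 S(C,\eta):=\lbrace (x,y)\in C\times C\mid h^0(C,\eta+x-y)>0\rbrace,
$$
for whose classical theory we refer to \cite{DK}.

On the theta-null divisor of $\calS_g^+$, where $\eta$ does have sections, every pair $(x,y)$ satisfies this condition, and one asks instead for the limit of the nearby Scorza curves. For $g=3$ this divisor parametrizes hyperelliptic curves with $\eta=g^1_2$. The answer in this case was conjectured by Farkas and Verra, and proved by Grushevsky and Salvati Manni \cite{GSM}:

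\smallskip
\noindent{\bf Theorem.}
{\it Let $C$ be any hyperelliptic curve of genus $3$, with involution $\sigma$. The limit of the Scorza correspondence at $(C,g^1_2)$ is, as a scheme, $\Gamma_\sigma+2\Delta$, where $\Gamma_\sigma\subset C\times C$ is the graph of $\sigma$ and $\Delta$ is the diagonal.}

\smallskip
We reprove this as theorem \ref{mainthm}, for a family over a smooth base of any dimension, meeting the theta-null divisor in any way.

\smallskip
The proof in \cite{GSM} uses the linear system $\Gamma_{00}$, identities among theta constants, and a computer calculation. The limit at a general point of the theta-null divisor has since been found in every genus, see \cite[Theorem 6.4]{Far}. Farkas and Izadi \cite[Proposition 1.2]{FI} determine it by placing the Scorza curve in a linear system on $\Sym^2C$, and showing that this system has only one member when $h^0(C,\eta)\le2$; they use the cohomology of tautological bundles and Serre duality on that surface. Closest to our argument is the work of Donagi and Noja \cite{DN} and Shen \cite[Lemma 2.1 and Section 3]{Shen} on the Szeg\H{o} kernel, the skew-symmetric section of $\eta\boxtimes\eta(\Delta)$ that vanishes on $S(C,\eta)$. They rescale the kernel along an arc transverse to the theta-null divisor. The residue theorem shows that the limit has no pole on $\Delta$, and skew-symmetry then places it in the line $\bigwedge^2H^0(C,\eta)$.

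\smallskip
Our method is to give one definition of $D_x$ that makes sense both on and off the theta-null divisor: it is the divisor of the section of $\eta+x$ {\it whose Laurent series at $x$ has no constant term}. There is always exactly one such section up to scale. It therefore varies holomorphically, and the limit is found by reading off its zeros on the hyperelliptic curve. We need neither the symmetry of the correspondence nor any linear system on a surface, and nothing has to be rescaled.

The ingredients are classical. The absence of a constant term in the Szeg\H{o} kernel can be found in Fay \cite[Chapter II]{Fay}. The use of the quadratic form $\Res s^2$ on sections of $\eta$ with poles, and of a large twist of $\eta$ to control such sections in families, comes from Mumford's proof that parity is deformation invariant \cite{Mum}. Our contribution is the observation that this one linear condition extends the Scorza correspondence across the theta-null divisor.

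\section{The Scorza correspondence in families}
In this section we fix the notation and say precisely what the limit is.

Let $\pi:\calC\to B$ be a holomorphic family of smooth projective curves $C_t$ of genus 3 over a connected complex manifold. Let $\eta$ be a line bundle on $\calC$ with an isomorphism $\eta^{\otimes2}\cong K_{\calC/B}$, whose restrictions $\eta_t$ are even. Since $\deg\eta_t=2$, either $h^0(C_t,\eta_t)=0$, or $C_t$ is hyperelliptic and $\eta_t=g^1_2$. The second case occurs on an analytic subset $\Bn\subset B$, and we assume $\Bn\ne B$. For example, $B$ may be a local chart of the stack $\calS_3^+$, or any disc in such a chart not contained in the theta-null divisor.

We write $X:=\calC\times_B\calC$, with projections $p_1,p_2$ and diagonal $\Delta$. If an effective divisor $Z$ on $X$, or on $C_t\times C_t$, contains no fiber $\lbrace x\rbrace\times C_t$ of $p_1$, we denote by $Z(x)$ the divisor that it cuts on this fiber. Such a $Z$ is determined by the divisors $Z(x)$. Indeed, by Weierstrass preparation $Z$ is locally given by a monic polynomial in the fiber coordinate, and a monic polynomial is determined by its roots with their multiplicities.

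Over $B\setminus\Bn$ the Scorza correspondences form a divisor $S$, characterized by
$$
 S(x)=D_x,\quad\text{the unique member of }|\eta_t+x|,\qquad\text{for all }x\in C_t.
$$
This is the usual scheme structure, the one given by the theta function in \cite{GSM}; see \cite[\S7.1]{DK}. Let $\overline S\subset X$ be the closure of $S$, each component keeping its multiplicity. The {\it limit of the Scorza correspondence} at $0\in\Bn$ is the scheme-theoretic fiber $\overline S_0\subset C_0\times C_0$.

\section{Sections with no constant term}
In this section we work on a single even spin curve $(C,\eta)$ of genus 3, with a point $x\in C$.

We view $H^0(C,\eta+nx)$ as the space of meromorphic sections of $\eta$ that are holomorphic away from $x$ and have order at least $-n$ at $x$. Choose a local coordinate $w$ centered at $x$, and a local generator $e$ of $\eta$ with $e^2=dw$. Expand such a section as
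\begin{equation}\label{laurent}
 s=\Big(\sum_k c_k(s)\,w^k\Big)e,
\end{equation}
and set
$$
 L_x:=\lbrace s\in H^0(C,\eta+x)\mid c_0(s)=0\rbrace.
$$

\begin{lm}\label{line}
The space $L_x$ is one-dimensional and independent of $w$ and $e$. The zero divisor of its generator, as a section of $\eta+x$, is
\begin{itemize}
\item[(a)] $D_x$, if $h^0(C,\eta)=0$;
\item[(b)] $2x+\sigma(x)$, if $C$ is hyperelliptic with involution $\sigma$ and $\eta=g^1_2$.
\end{itemize}
\end{lm}
\begin{proof}
By Riemann-Roch, $h^0(C,\eta+x)=1+h^0(C,\eta-x)$.

(a) Here $H^0(C,\eta+x)$ is spanned by one section $s$, and $c_{-1}(s)\ne0$ because $\eta$ has no holomorphic sections. The meromorphic differential $s^2$ has its only pole at $x$, so that
$$
 0=\Res_x s^2=2\,c_{-1}(s)\,c_0(s).
$$
Hence $c_0(s)=0$, and $L_x=H^0(C,\eta+x)$.

(b) Here $H^0(C,\eta-x)$ is spanned by the section of $\eta$ with divisor $x+\sigma(x)$. Thus $h^0(C,\eta+x)=2=h^0(C,\eta)$, so no element of $H^0(C,\eta+x)$ has a pole, and $c_0(s)=0$ says that $s$ vanishes at $x$. Hence $L_x=H^0(C,\eta-x)$. As a section of $\eta+x$, its generator has divisor $x+(x+\sigma(x))$.
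\end{proof}

\section{The limit on a hyperelliptic curve}
We now let $x$ move in the family $\calC$. Because the dimension of $L_x$ never jumps, these lines form a line bundle.

\begin{prop}\label{family}
There is an effective divisor $Z$ on $X$, containing no fiber of $p_1$, such that for every $x\in\calC$ the divisor $Z(x)$ is the one given in lemma \ref{line}.
\end{prop}
\begin{proof}
For $x\in C_t$ the line bundle $\eta_t+3x$ has degree $5$, so it is non-special and $h^0=3$. Since this dimension is constant, Grauert's base change theorem \cite[Theorem I.8.5]{BHPV} says that $E:=p_{1*}\big(p_2^*\eta(3\Delta)\big)$ is a vector bundle on $\calC$ with fibers $E_x=H^0(C_t,\eta_t+3x)$.

On a small open set $U\subset\calC$ choose a fiber coordinate $z$ and a generator $e$ of $\eta$ with $e^2=dz$. For $x\in U$ we use $w=z-z(x)$ in (\ref{laurent}). The Laurent coefficients then define a holomorphic map of vector bundles
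$$
 (c_{-3},c_{-2},c_0):E|_U\longrightarrow\calO_U^{\oplus3},
$$
whose kernel at $x$ is $L_x$. By lemma \ref{line} this map has constant rank, so the $L_x$ form a holomorphic line subbundle of $E$.

A local generator of this subbundle has $c_{-3}=c_{-2}=0$. It is thus a section of $p_2^*\eta(\Delta)$ over the preimage under $p_1$ of an open subset of $\calC$, and on the fiber over $x$ it restricts to a generator of $L_x$. Two local generators differ by a unit, so their zero divisors glue to the required $Z$.
\end{proof}

\begin{thm}\label{mainthm}
For every $0\in\Bn$ we have the equality of subschemes
$$
 \overline S_0=\Gamma_\sigma+2\Delta\subset C_0\times C_0,
$$
where $\Gamma_\sigma$ is the graph of the hyperelliptic involution of $C_0$.
\end{thm}
\begin{proof}
By lemma \ref{line}(a), $Z=S$ over $B\setminus\Bn$. Every component of $Z$ has the dimension of $\calC$ and is finite over $\calC$, so none lies over $\Bn$. Hence $Z=\overline S$. By lemma \ref{line}(b), the divisors $Z_0$ and $\Gamma_\sigma+2\Delta$ both cut $2x+\sigma(x)$ on every fiber $\lbrace x\rbrace\times C_0$, and so they are equal.
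\end{proof}

The following two remarks are not needed for the proof.

\begin{rem}
The result is the same if $S$ is taken with its reduced structure, because $\overline S$ is reduced. Indeed, suppose a component $W$ had multiplicity at least two. As $W$ maps onto $\calC$, its fiber $W_0$ is a non-zero effective divisor with $2W_0\le\Gamma_\sigma+2\Delta$, so $W_0=\Delta$. The intersection number $W_t\cdot\Delta$ does not depend on $t$, and for $t=0$ it is $\Delta^2=-4$. But for $t\notin\Bn$ it is zero, since $x\notin D_x$.
\end{rem}

\begin{rem}
The same proof works in any genus $g\ge3$ if $|\eta_0|$ is a base point free pencil, defining $f:C_0\to\PP^1$. By semicontinuity, each nearby $\eta_t$ either has no sections or is again such a pencil. In lemma \ref{line}(b) the divisor becomes $x+f^*(f(x))$. In proposition \ref{family} one uses the non-special bundle $\eta_t+gx$ and the coefficients $c_{-g},\dots,c_{-2},c_0$. The limit is then $\Delta+(C_0\times_{\PP^1}C_0)$, which is twice the diagonal plus the trace curve of the pencil, as in \cite[Theorem 6.4]{Far} and \cite{FI}.
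\end{rem}

\end{document}
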